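\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\op}{\mathrm{op}}

\title{Consistent and minimax-optimal inference in\\ latent kinetic Ising models of spike trains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The SpiKIsing model of Ghio and Saad describes spike trains as noisy,
history-dependent readouts of a hidden kinetic Ising network. It has been
fitted by naive mean-field expectation-maximization, with numerical support but
no guarantee. We prove that this scheme is inconsistent already for two neurons.

We replace it by a polynomial-time estimator that makes no mean-field
approximation. Spike timing within each interval identifies the unknown emission
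parameters of every neuron. A smoothed logistic score can then be corrected
exactly for the emission noise, at a cost that depends on the couplings only
through the Euclidean norms of their rows.

Consider $N$ neurons with in-degree $d$ and local fields bounded in mean square.
From one recording of length $T$, every row of couplings is recovered with
squared error $O(d\log N/T)$. For $d\le N^{0.99}$, this rate cannot be improved
even by observing the hidden spins. For dense Gaussian networks of any coupling
strength, $T=O(N\log N)$ suffices unconditionally for any fixed relative
accuracy, and $T=\Omega(N)$ is necessary. Neither stationarity nor mixing is
assumed.
\end{abstract}

\section{Introduction}

Kinetic Ising models are a standard tool for reconstructing directed
interactions from neuronal recordings~\cite{roudi,mezard}. Their usual
application treats binned spikes as spins, so that refractoriness and firing
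noise become part of the inferred network. Ghio and Saad~\cite{ghio} addressed
this with the \textit{SpiKIsing} model, in which the spins are hidden and
modulate a continuous-time point process for each neuron.

The resulting inverse problem is hard because the likelihood is a sum over
$2^{NT}$ trajectories. Reference~\cite{ghio} factorizes the posterior, replaces
each local field by its mean, and in practice also drops a backward term. The
algorithm performs well in simulations. It was left open whether it converges to
the true couplings, whether the parameters are identifiable, and how long a
recording is needed. Other treatments of kinetic Ising models with hidden or
missing spins also use mean-field approximations~\cite{dunn,campajola}.

Rigorous results exist for simpler observation models. The closest is that of
Mark, Raskutti and Willett~\cite{mark}, who study the same latent dynamics when
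each active spin is reported with a known probability $p$. They require
$p>1/\pi$ and rows of $\ell_1$ norm at most one, and the estimate they can
compute efficiently has squared error of order $T^{-1/2}$ up to logarithms.
Goel, Kane and Klivans~\cite{goel} learn equilibrium Ising models from
independent samples with known flip rates, by correcting the
interaction-screening objective~\cite{vuffray}. Their sample size scales as
$\epsilon^{-4}$ in the accuracy and exponentially in the $\ell_1$ norm of a row.
That norm is of order $\sqrt N$ for the Gaussian networks simulated
in~\cite{ghio}. Moment estimators with guarantees have recently been obtained for
count data with linear Gaussian latent dynamics, using many independent short
trajectories~\cite{mathur}.

Here we construct an estimator for the full SpiKIsing model, with unknown and
neuron-dependent emission parameters. It attains the \textbf{minimax rate} for
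sparse networks and needs a \textbf{nearly linear recording length} for dense
ones. The central step is a dimension-free bound on a noise-corrected score,
which requires only Euclidean control of the couplings. To our knowledge, these
are the first guarantees for the model. For networks without self-couplings, they
also remove the three restrictions of~\cite{mark} just listed.

Several ingredients have earlier sources. Corrected scores come from the theory
of measurement error~\cite{stefanski,nakamura}, where reweighting the logistic
score to make it correctable is an established idea~\cite{huang}. Our shifted
Gaussian smoothing is the device behind the conditional score~\cite{carroll} and
the Monte Carlo penalty method~\cite{ceperley}. Correcting a product one site at
a time follows~\cite{goel}. We also use conditional logistic
regression~\cite{chamberlain}, the separate estimation of emissions and
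transitions~\cite{kontorovich}, and multistage mirror
descent~\cite{agarwal,juditsky}.

Section~\ref{sec:model} recalls the model and Sec.~\ref{sec:inference} builds the
estimator. The guarantees are stated in Sec.~\ref{sec:guarantees}, and
Sec.~\ref{sec:mf} analyses the mean-field scheme. Section~\ref{sec:conclusions}
discusses what remains open. The appendices contain the proofs.

\section{The SpiKIsing model}\label{sec:model}

\subsection{Latent dynamics and spike emission}

Each neuron carries a hidden state $s_i(t)\in\{0,1\}$, $0\le t<T$, and $s(0)$ is
uniform. Given the past, the states at time $t$ are independent, with
\begin{equation}
P\big(s_i(t)=1\mid s(t-1)\big)=\sigma(H_i(t)),\qquad
H_i(t)=h_i+\sum_jJ_{ij}s_j(t-1),\qquad J_{ii}=0,
\end{equation}
where $\sigma(z)=1/(1+e^{-z})$. We write $J_i$ for the $i$th row of $J$.

Given the latent trajectory, neurons fire independently. Let $a$ be the time
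since a neuron's last spike, with $a=\infty$ before its first. During $[t,t+1)$
its intensity is $\lambda_{s_i(t)}(a;\theta_i)$, where
\begin{equation}
\lambda_0(a;\theta)=\lambda^-\,\mathbb I[a>\tau],\qquad
\lambda_1(a;\theta)=\lambda^+\frac{a-\tau}{a-\tau+c}\,\mathbb I[a>\tau].
\end{equation}
The emission parameters $\theta=(\lambda^+,\lambda^-,c,\tau)$ are the two rates,
the recovery time and the absolute refractory period. Only the spikes are
observed.

\subsection{Assumptions and conventions}

We assume $\|J_i\|_2\le g$ for a known but arbitrary $g\ge1$. The unknown
$\theta_i$ lie in a known compact box $\Theta$, on which $\lambda^->0$, $c>0$,
$0\le\tau\le\tau_{\max}<1/2$ and
\begin{equation}\label{eq:contrast}
\int_0^1\lambda_1(a;\theta)\,da>\int_0^1\lambda_0(a;\theta)\,da .
\end{equation}
Condition~\eqref{eq:contrast} says that an active neuron is the more likely to
fire again within one time step. The matched-model parameters of~\cite{ghio},
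$\theta=(10,0.01,0.2,0.01)$, lie inside such a box.

Throughout, $N\ge3$ except in Sec.~\ref{sec:mf}. Large constants $C$, small
constants $c_*>0$ and the constants in $O(\cdot)$ depend only on $g$ and
$\Theta$, and may change from line to line.

\section{Inference without a mean-field approximation}\label{sec:inference}

\subsection{Emission parameters}\label{sec:calibration}

A spike resets the history of its neuron, and the hidden state stays fixed until
the end of the interval. Short inter-spike intervals therefore reveal the
emission parameters whatever the network is doing.

Fix a neuron and let $u\in I=[\tau_{\max},1/2]$. Set $U_t(u)=1$ if the first
spike of $[t,t+1)$ occurs before $t+1/2$ and is followed by a silence longer than
$u$, and $U_t(u)=0$ otherwise. We fit the average of $U_t$ over the first $3n$
intervals by
\begin{equation}\label{eq:fit}
A\,F_\theta(u)+B\,e^{-\lambda^-u},\qquad
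F_\theta(u)=e^{-\lambda^+(u-\tau)}\Big(1+\frac{u-\tau}{c}\Big)^{\lambda^+c}.
\end{equation}
The fit minimizes the $L^2(I)$ distance over $A,B\ge0$ and over $\theta$ in a
grid of $\Theta$ with mesh $n^{-1/2}$.

A neuron that never leaves one state cannot be calibrated. For $K\ge1$, we call
neuron $i$ \textit{$K$-regular} if $\sum_{t=1}^{6n-1}H_i(t)^2\le6nK^2$. Given a
level $K'\ge1$, we \textit{accept} a neuron if both fitted amplitudes are at
least a threshold $\pi_0=c_*\sigma(-10K')$. Let $V$ be the set of accepted
neurons.

\begin{lemma}\label{lem:cal}
Let $L\ge\log N$ and $n\ge e^{CK'}L$. There is an event of probability at least
$1-4Ne^{-L}$, determined by the first $3n$ intervals, on which $V$ contains every
$K'$-regular neuron and
\[
\max_{i\in V}|\hat\theta_i-\theta_i|\le\delta:=e^{CK'}\sqrt{L/n}.
\]
\end{lemma}

\subsection{Unbiased spin proxies}

Let $X_i(t)$ indicate that neuron $i$ fires in $[t,t+1)$, and let $a$ be the
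observed time since its last spike at time $t$. In state $s$, the probability
that $X_i(t)=1$ is
\[
q_s(a;\theta)=1-\exp\Big[-\int_0^1\lambda_s(a+u;\theta)\,du\Big].
\]
We define the \textit{proxy}
\begin{equation}\label{eq:proxy}
y_i(t)=\frac{X_i(t)-q_0(a;\hat\theta_i)}{q_1(a;\hat\theta_i)-q_0(a;\hat\theta_i)} .
\end{equation}
Appendix~\ref{app:cal} shows that $|y_i(t)|\le C$. It also shows that, for
$t\ge3n$,
\begin{equation}\label{eq:unbiased}
\E\big[y_i(t)\mid\text{latent trajectory, spikes before }t\big]
=s_i(t)+O(|\hat\theta_i-\theta_i|).
\end{equation}

We work with the increments $x_i(t)=s_i(t)-s_i(t-1)$. Each increment is
represented by signed weights on $\{-1,0,1\}$,
\[
\nu_i^t(1)=y_i(t)[1-y_i(t-1)],\qquad \nu_i^t(-1)=[1-y_i(t)]\,y_i(t-1),
\]
with $\nu_i^t(0)$ chosen to make the total equal to one. If
$\hat\theta_i=\theta_i$, then averaging $\nu_i^t$ over the emission noise gives
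the point mass at $x_i(t)$.

\subsection{A bounded corrected score}

Because $J_{ii}=0$, the spins $s_i(t)$ and $s_i(t+1)$ are independent given
$s(t-1)$ and the other spins at time $t$. Under this conditioning, the increment
$x_i(t+1)$ equals $\pm1$ with probabilities
\begin{equation}\label{eq:odds}
p_\pm=\sigma(\mp H_i(t))\,\sigma(\pm H_i(t+1)),\qquad p_+/p_-=e^{J_i\cdot x(t)}.
\end{equation}
The field $h_i$ has cancelled from the odds, leaving a logistic regression for
$J_i$.

In place of the sigmoid we use
\begin{equation}\label{eq:psi}
\psi(z)=\E\,\sigma\Big(z-\frac{\kappa^2}2+\kappa\xi\Big)
=\frac12+\int_0^\infty e^{-\kappa^2k^2/2}\,
\frac{\sin k(z-\kappa^2/2)}{\sinh\pi k}\,dk ,
\end{equation}
with $\xi$ standard normal. This function is increasing and bounded, and it
retains the identity
\begin{equation}\label{eq:balance}
\psi(z)=e^z\psi(-z).
\end{equation}
By Eqs.~\eqref{eq:odds} and~\eqref{eq:balance}, the score
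$-x_i(t+1)\,x(t)\,\psi(-x_i(t+1)\,w\cdot x(t))$ has mean zero at $w=J_i$. Its
observable counterpart is
\begin{equation}\label{eq:score}
G_j(w)=-\Big\langle b_i\,b_j\,\psi\Big(-b_i\sum_{l\ne i}w_lb_l\Big)\Big\rangle,
\qquad j\ne i,
\end{equation}
where $\langle\cdot\rangle$ is the sum over $b\in\{-1,0,1\}^N$ with weight
$\nu_i^{t+1}(b_i)\prod_{l\ne i}\nu_l^t(b_l)$. For exact emission parameters, $G$
is an unbiased estimate of the hidden score. Under the integral in
Eq.~\eqref{eq:psi} the sum factorizes over $l\neq i$, so $G$ is a one-dimensional
integral of products of $O(N)$ terms.

The signed weights have total variation exponential in $N$, so it is not evident
that $G$ is of moderate size. The next lemma shows that the Gaussian factor in
Eq.~\eqref{eq:psi} controls it.

\begin{lemma}\label{lem:smooth}
Let $\nu_l$ be signed weights on $\{-1,0,1\}$ with total one and mean $\bar b_l$,
such that $\sum_b|\nu_l(b)|(b-\bar b_l)^2\le\beta$ for every $l$. If
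$\|w\|_2\le g$ and $\kappa^2\ge2\beta g^2$, then under the product weight
\[
\big|\langle b_j\psi(w\cdot b)\rangle-\bar b_j\psi(w\cdot\bar b)\big|
\le\|\nu_j\|_1\frac{\beta g^2}{\pi\kappa^2}+\frac g4\sum_b|\nu_j(b)|\,|b-\bar b_j| .
\]
\end{lemma}

Since the proxies are bounded, one constant $\bar\beta>0$ serves as $\beta$ for
all possible $\nu_l^t$. We fix $\kappa^2=2\bar\beta g^2$ and obtain
\begin{equation}\label{eq:bounded}
\|G(w)\|_\infty\le\Gamma\qquad\text{whenever }\|w\|_2\le g,
\end{equation}
where $\Gamma$ depends only on $g$ and $\Theta$. In particular, it is independent
of $N$ and of $\|w\|_1$.

\subsection{The algorithm}\label{sec:algorithm}

One \textit{stage} uses the first $6n$ intervals. Its inputs are a level $K'$, a
radius $R$, and centres $w_i^0$ that may depend on the first $3n$ intervals.
\begin{enumerate}
\item Compute $V$ and the $\hat\theta_i$ from the first $3n$ intervals. Discard
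all neurons outside $V$.
\item For each $i\in V$, start at $w_i^0$ and run $n$ steps of mirror descent on
\[
W_i=\{w\text{ supported on }V\setminus\{i\}:\ \|w\|_2\le g,\ \|w-w_i^0\|_1\le R\}.
\]
Step $r$ uses the score~\eqref{eq:score} at $t_r=3n+3r-2$, so different steps use
disjoint triples of intervals.
\item Let $M_{ij}$ be a median of the $j$th coordinates of the $n$ iterates for
row $i$. Set the discarded rows and columns of $M$ to zero.
\end{enumerate}
The mirror potential is $\|w-w_i^0\|_p^2/[2(p-1)]$ with $p=1+1/\log N$, and the
step size is $(R/\Gamma)\sqrt{\log N/n}$. The grid has $O(n^2)$ points, the
integrals are one-dimensional, and each step is a convex program. A stage
therefore takes time polynomial in $N$ and $n$. The integrals and convex programs
can be solved to any inverse-polynomial accuracy, and we treat them as exact.

\section{Recovery guarantees}\label{sec:guarantees}

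\subsection{Sparse connectivity}\label{sec:sparse}

Suppose that each row of $J$ has at most $d$ non-zero entries, where
$1\le d\le N-1$. Fix $K\ge1$ and a failure probability $\alpha\in(0,1)$, and set
\[
L_n=\log\frac{2NT}{n\alpha},\qquad \epsilon_n^2=e^{C_1K}\,\frac{dL_n}{n},
\]
where $C_1$ is a large constant. We run a stage for each power of two $n\le T/6$
with $\epsilon_n\le2g$, in increasing order, using $K'=K$ and
$R=\sqrt{2d}\,\epsilon_n$. The first centres are zero. After each stage, $M_i$ is
replaced by the nearest $d$-sparse vector of norm at most $g$, which becomes the
next centre. The last centres form $\hat J$, and $\hat\theta$ comes from the last
stage.

A saturated neuron carries almost no information about its couplings, so some
control of the fields is needed. Let $\cR_K$ be the event that
\begin{equation}
\frac1t\sum_{t'=1}^tH_i(t')^2\le K^2\qquad\text{for all $i$ and all }d\log N\le t<T.
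\end{equation}
This event is certain if $|h_i|+\|J_i\|_1\le K$ for all $i$. It is much weaker
than that bound, since it allows large excitatory and inhibitory inputs to
cancel.

\begin{theorem}\label{thm:main}
For every such network and all $\theta_1,\dots,\theta_N\in\Theta$,
\[
P\Big(\cR_K\ \text{ and }\ \max_i\big[\|\hat J_i-J_i\|_2^2+|\hat\theta_i-\theta_i|^2\big]
>e^{CK}\,\frac{d\log(N/\alpha)}{T}\Big)\le\alpha .
\]
\end{theorem}

Suppose that all non-zero couplings have magnitude at least $J_{\min}$ and that
$T>4e^{CK}d\log(N/\alpha)/J_{\min}^2$. On $\cR_K$, and outside an event of
probability $\alpha$, thresholding $\hat J$ at $J_{\min}/2$ then recovers the
signed graph exactly. In a network obeying Dale's principle, it identifies the
type of every neuron that has an outgoing connection.

For any fixed network, $\cR_K$ is certain for large enough $K$, so $\hat J$ and
$\hat\theta$ are consistent. Appendix~\ref{app:theorems} adds a consistent
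estimate of $h$. All parameters of the model are thus identifiable under the
assumptions of Sec.~\ref{sec:model}.

The proof uses the proxies only through their boundedness, their conditional
independence across neurons, and Eq.~\eqref{eq:unbiased}. In the model
of~\cite{mark}, one may skip calibration and take $y=X/p$, where $X$ is the
reported spin. The bound on $\hat J$ then holds for every $p>0$, with $C$
depending on $g$ and $p$. Those authors asked whether identifiability fails for
$p\le1/\pi$, and whether efficient optimization can beat their $T^{-1/2}$ bound.
When $J_{ii}=0$, identifiability holds and the rate $1/T$ is attained in
polynomial time.

\subsection{Dense connectivity}\label{sec:dense}

Reference~\cite{ghio} measures accuracy by
$\mathrm{MSE}(J)=\sum_{i\ne j}(\hat J_{ij}-J_{ij})^2/[N(N-1)]$. With $d=N-1$,
Theorem~\ref{thm:main} gives $\mathrm{MSE}(J)\le e^{CK}\log(N/\alpha)/T$ on
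$\cR_K$.

We can also dispense with $\cR_K$. Run a single stage with
$n=\lfloor T/6\rfloor$, zero centres and $R=g\sqrt N$. Obtain $\hat J$ by
clipping the singular values of $M$ at $g$.

\begin{theorem}\label{thm:dense}
For every $\epsilon>0$ there are constants $K'$ and $C_\epsilon$, depending only
on $\epsilon$, $g$ and $\Theta$, with the following property. If
$\|J\|_{\op}\le g$, $\|h\|_2\le g\sqrt N$ and $T\ge C_\epsilon N\log(N/\alpha)$,
then
\[
\|\hat J-J\|_F^2\le\epsilon N
\]
with probability at least $1-\alpha$.
\end{theorem}

The main benchmark of~\cite{ghio} has independent couplings
$J_{ij}\sim\mathcal N(0,g_0^2/N)$ and Gaussian fields. With probability tending
to one, it satisfies the hypotheses for a constant $g$, and
$\|J\|_F^2/N\to g_0^2$. Theorem~\ref{thm:dense} therefore gives arbitrarily small
relative error from $O(N\log N)$ intervals, \textit{at every coupling strength}
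$g_0$. The theorem also covers symmetric spin glasses and ferromagnets, whose
dynamics may mix slowly.

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
Consider any estimator, even one that is given the latent trajectory and the
emission parameters.

(a) Let $N$ exceed an absolute constant, $d\le(N-1)/8$, $K\ge1$ and
$T\ge e^{K/2}d\log(N/d)$. For some network covered by Theorem~\ref{thm:main},
\[
P\Big(\cR_K\ \text{ and }\ \max_i\|\hat J_i-J_i\|_2^2\ge
c_*e^{K/2}\,\frac{d\log(N/d)}T\Big)\ge\frac14 .
\]

(b) For independent $J_{ij}\sim\mathcal N(0,g_0^2/N)$, $i\neq j$, with $h$
independent of $J$,
\[
\E\,\mathrm{MSE}(J)\ge(N/g_0^2+T/4)^{-1}.
\]
\end{theorem}

For fixed $K$ and $d\le N^{0.99}$, part (a) matches Theorem~\ref{thm:main}.
Hiding the spins behind an unknown emission process thus costs only a constant
factor. Part (a) also shows that an exponential dependence on $K$ is unavoidable.
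Part (b) shows that small relative error in the dense ensemble needs
$T=\Omega(N)$, so Theorem~\ref{thm:dense} is within a factor $\log N$ of optimal.

\section{Comparison with mean-field inference}\label{sec:mf}

Let $o_i(t)$ be the log-likelihood ratio of the active to the inactive state,
given the spikes of neuron $i$ in $[t,t+1)$ and their history. The
forward--backward E-step of~\cite{ghio} solves
\begin{equation}\label{eq:estep}
m_i(t)=\sigma\Big[\eta_i(t)+o_i(t)+\sum_kJ_{ki}\,r_k(t+1)\Big],
\end{equation}
where
\[
\eta_i(t)=h_i+\sum_jJ_{ij}m_j(t-1),\qquad r_i(t)=m_i(t)-\sigma(\eta_i(t)).
\]
The forward-only version omits the sum over $k$. A fixed point of either
algorithm also satisfies the M-step equations
\begin{equation}\label{eq:mstep}
\sum_tr_i(t)=0,\qquad\sum_tm_j(t-1)\,r_i(t)=0\quad(j\ne i).
\end{equation}

\begin{proposition}\label{prop:mf}
Let $N=2$, $h=0$, $J_{12}=0$ and $J_{21}=\gamma$. Hold the emission parameters at
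their true values, which may be any points of $\Theta$. For every sufficiently
small $\gamma>0$, the true $(J,h)$ has a neighbourhood that almost surely
contains no fixed point of either algorithm once $T$ is large.
\end{proposition}

Both algorithms therefore have a bias that longer recordings cannot remove.
Inconsistency of variational estimates is known for other state-space
models~\cite{frazier}. The proposition does not conflict with the matched
simulations of~\cite{ghio}. There $q_0<0.01$ and $q_1>0.99$, so the spins are
almost observed and one expects the bias to be small.

\section{Conclusions and outlook}\label{sec:conclusions}

The SpiKIsing parameters can be estimated in polynomial time without
approximating the posterior over trajectories. For sparse networks the error is
minimax-optimal, and for dense networks the required recording length is optimal
up to a logarithm. The mean-field schemes it replaces are inconsistent.

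These results are theoretical, and we report no simulations. The tuning constants
depend on $g$ and $\Theta$, partly through a compactness argument, and we have
not evaluated them. They may be large, as may $C_\epsilon$. At moderate recording
lengths with clean emissions, the mean-field method may well be more accurate. It
also returns estimates of the latent activity, which our method does not.

Two questions remain for dense networks. We have not shown that Gaussian networks
satisfy $\cR_K$ with small $K$, so for them the $1/T$ rate is conditional and
only Theorem~\ref{thm:dense} is unconditional. We also do not know whether its
factor $\log N$ can be removed. Guarantees under model mismatch, such as the
integrate-and-fire benchmark of~\cite{ghio}, would require further ideas.

\appendix

\section{Emission-model estimates}\label{app:cal}

We use the following concentration bounds. A sum of $m$ real martingale
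differences bounded by one exceeds $\sqrt{2mL}$ with probability at most
$e^{-L}$ (Azuma). In a Hilbert space, the norm of such a sum exceeds $\sqrt{2mL}$
with probability at most $2e^{-L}$~\cite[Theorem 3.5]{pinelis}.

\subsection{The proxies}

The non-refractory part of a unit interval, before any spike occurs in it, has
length at least $1-\tau$. The recovery factor is increasing, so its average over
that part is smallest when $a=0$. Condition~\eqref{eq:contrast} and compactness
therefore give $q_1-q_0\ge c_*$, uniformly in $a$ and $\theta$. Hence
$|y_i(t)|\le C$.

Both $q_s$ are Lipschitz in $\theta$, uniformly in $a$. Indeed, the intensities
are bounded, $\tau$ only shifts the range of integration, and the derivative of
the recovery factor in $c$ is at most $1/(4c)$ in magnitude. The conditional mean
of $y_i(t)-s_i(t)$ is
\[
\frac{q_s(a;\theta_i)-q_s(a;\hat\theta_i)}{q_1(a;\hat\theta_i)-q_0(a;\hat\theta_i)},
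\qquad s=s_i(t),
\]
which proves Eq.~\eqref{eq:unbiased}.

\subsection{Stability of the fit}

Write $\vartheta=(\lambda^+,c,\tau)$, $\mu=\lambda^-$ and $e_\mu(u)=e^{-\mu u}$.
The function $F$ depends only on $\vartheta$. We claim that, for all nonnegative
amplitudes and all parameters in $\Theta$,
\begin{equation}\label{eq:stable}
|A-A'|+|B-B'|+A|\vartheta-\vartheta'|+B|\mu-\mu'|
\le C\,\|AF_\vartheta+Be_\mu-A'F_{\vartheta'}-B'e_{\mu'}\|_{L^2(I)} .
\end{equation}
The argument is of the kind used for strong identifiability of
mixtures~\cite{chen}. Suppose that the ratio of the norm to the left side tends
to zero along a sequence. Write
\[
AF_\vartheta-A'F_{\vartheta'}=(A-A')F_{\vartheta'}
+A|\vartheta-\vartheta'|\,\frac{F_\vartheta-F_{\vartheta'}}{|\vartheta-\vartheta'|},
\]
and similarly for the exponentials. Dividing by the left side of
Eq.~\eqref{eq:stable} and passing to a subsequence gives
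\begin{equation}\label{eq:limit}
a_1F_{\vartheta'}+a_2\dot F+a_3e_{\mu'}+a_4\dot e=0\ \text{ on }I,
\qquad\sum_k|a_k|=1 .
\end{equation}
Here $\dot F$ is either a difference quotient between distinct parameters or a
derivative in a unit direction, and likewise $\dot e$. By analyticity,
Eq.~\eqref{eq:limit} holds for all $u\ge\tau_{\max}$.

Since $\Theta$ is a box, condition~\eqref{eq:contrast} implies
$\min\lambda^+>\max\lambda^-$. The first two terms thus decay faster than any
non-trivial combination of the last two, which forces $a_3=a_4=0$. Next,
\[
\log F_\vartheta(u)=-\lambda^+u+\lambda^+c\,\log(u+c-\tau)+\text{const}.
\]
Up to its additive constant, this function determines
$(\lambda^+,\lambda^+c,c-\tau)$, and hence $\vartheta$. Distinct $F_\vartheta$
are therefore not proportional. A directional derivative of $\log F_\vartheta$ is
a combination of $1$, $u$, $\log(u+c-\tau)$ and $1/(u+c-\tau)$. It is constant
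only if the derivatives of those three quantities vanish, that is, only in the
zero direction. In both cases $\dot F$ and $F_{\vartheta'}$ are linearly
independent. Hence $a_1=a_2=0$, a contradiction.

\subsection{Proof of Lemma~\ref{lem:cal}}

Condition on the latent trajectory and the spikes before $t$. The neuron fires in
$[t,t+1/2)$ with some probability $\varrho_t$, and $\varrho_t\ge c_*$ because
$\tau_{\max}<1/2$. The silence tested by $U_t(u)$ lies inside $[t,t+1)$. The
conditional mean of $U_t(u)$ is therefore $\varrho_tF_\theta(u)$ in the active
state and $\varrho_te^{-\lambda^-(u-\tau)}$ in the inactive state.

With probability at least $1-2e^{-L}$, the average of $U_t$ is thus within
$C\sqrt{L/n}$ in $L^2(I)$ of the curve~\eqref{eq:fit} with the true $\theta$ and
\[
A=\frac1{3n}\sum_{t<3n}\varrho_t\,s_i(t),\qquad
B=\frac{e^{\lambda^-\tau}}{3n}\sum_{t<3n}\varrho_t\,[1-s_i(t)].
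\]
The grid contributes an error $O(n^{-1/2})$, so the fitted curve is also within
$C\sqrt{L/n}$ of this one. Apply Eq.~\eqref{eq:stable} with the fitted parameters
as the unprimed ones. It gives
\[
|\hat A-A|+|\hat B-B|\le C\sqrt{L/n},
\]
and, for an accepted neuron, $|\hat\theta-\theta|\le C\sqrt{L/n}/\pi_0$.

By Azuma's inequality, with probability at least $1-2e^{-L}$, the number of
visits to each state during $1\le t<3n$ is at least the sum of its conditional
probabilities minus $\sqrt{6nL}$. A $K'$-regular neuron has $|H_i(t)|>10K'$ at no
more than $0.06n$ times. It therefore visits each state at least
$n\sigma(-10K')/2$ times. For a small enough constant in $\pi_0$, we get
$A,B\ge2\pi_0$, and the neuron is accepted. A union bound over neurons completes
the proof. \qed

\section{Properties of the smoothed sigmoid}\label{app:smooth}

The integral in Eq.~\eqref{eq:psi} follows from
$\sigma(z)=\frac12+\int_0^\infty\sin(kz)/\sinh(\pi k)\,dk$. Using
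$\sigma(-z)=e^{-z}\sigma(z)$, the symmetry of $\xi$ and a Gaussian shift,
\[
\psi(-z)=e^{-z}\,\E\big[e^{-\kappa\xi-\kappa^2/2}\,\sigma(z+\kappa^2/2+\kappa\xi)\big]
=e^{-z}\psi(z).
\]
This is Eq.~\eqref{eq:balance}. Since $\sigma'(z+z')\ge e^{-|z|}\sigma'(z')$, we
also have
\begin{equation}\label{eq:slope}
c_*e^{-|z|}\le\psi'(z)\le1/4 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
The weights $\nu_l$ have total one and mean $\bar b_l$, so Taylor's formula gives
\[
\sum_b\nu_l(b)e^{\mathrm ikw_l(b-\bar b_l)}=1+\varepsilon_l,\qquad
|\varepsilon_l|\le\beta k^2w_l^2/2 .
\]
Over any set of indices,
$|\prod_l(1+\varepsilon_l)-1|\le e^{\beta g^2k^2/2}-1$. Insert this in
Eq.~\eqref{eq:psi} and use $\sinh\pi k\ge\pi k$. For every real $z$,
\begin{align*}
\Big|\Big\langle\psi\Big(z+\sum_{l\ne j}w_lb_l\Big)\Big\rangle
-\psi\Big(z+\sum_{l\ne j}w_l\bar b_l\Big)\Big|
&\le\int_0^\infty e^{-\kappa^2k^2/2}\,\frac{e^{\beta g^2k^2/2}-1}{\pi k}\,dk\\
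&=\frac1{2\pi}\log\frac{\kappa^2}{\kappa^2-\beta g^2}
\le\frac{\beta g^2}{\pi\kappa^2}.
\end{align*}
The equality is Frullani's integral. Now take $z=w_jb_j$, multiply by
$b_j\nu_j(b_j)$ and sum over $b_j$. Finally, replace
$\psi(w\cdot\bar b+w_j(b_j-\bar b_j))$ by $\psi(w\cdot\bar b)$, which changes it
by at most $g|b_j-\bar b_j|/4$.
\end{proof}

\section{Analysis of one stage}\label{app:stage}

Let $J_i^V$ be the row $J_i$ with its entries outside $V$ set to zero. Let $R_1$
be a deterministic bound on $\|w\|_1$ over all the sets $W_i$.

\begin{proposition}\label{prop:stage}
Let $1\le K\le K'$, $L\ge\log N$ and $n\ge e^{CK'}L$. With probability at least
$1-6Ne^{-L}$, the conclusions of Lemma~\ref{lem:cal} hold, and every $K$-regular
$i$ with $J_i^V\in W_i$ satisfies
\[
\sum_{j\ K\text{-regular}}(M_{ij}-J_{ij})^2\le e^{CK}\big(R\delta+R_1^2\delta^2+Z_i\big).
\]
Here $Z_i\ge0$ and $\sum_iZ_i\le\|J\|_{\op}^2\,(N-|V|)$.
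\end{proposition}

We condition on the first $3n$ intervals, assume the event of
Lemma~\ref{lem:cal}, and fix $i\in V$ with $J_i^V\in W_i$. Consider step $r$,
with $t=t_r$ and current iterate $w$. Let $\cG_r$ be generated by the spikes
before time $t-1$ and the latent states up to $s(t-1)$. Then $w$ is
$\cG_r$-measurable. Write
\[
D=w-J_i^V,\qquad x=x(t),\qquad\zeta_i=\sum_{j\notin V}J_{ij}x_j .
\]
Let $S=\{j:|H_j(t)|\le10K\}$. Call the step \textit{good} if $|H_i(t)|\le10K$ and
$P(|H_i(t+1)|>10K\mid\cG_r)\le1/2$. Both notions are determined by $\cG_r$. We
first prove the drift inequality
\begin{equation}\label{eq:drift}
\E[D\cdot G\mid\cG_r]\ge e^{-CK}\,\mathbb I[\text{good}]\sum_{j\in S}D_j^2
-C\big(R\delta+R_1^2\delta^2+\E[\zeta_i^2\mid\cG_r]\big).
\end{equation}

\subsection{Averaging over the spikes}

Given $\cG_r$ and the whole latent trajectory, the weights in
Eq.~\eqref{eq:score} are independent, because they belong to different neurons.
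The score is linear in each of them, so each may be replaced by its conditional
mean. By Eq.~\eqref{eq:unbiased}, applied in two successive intervals, each mean
weight is within $O(\delta)$ of the point mass at the true increment.

For $l\neq i$, let $\bar b_l=x_l+O(\delta)$ be the first moment of the mean
weight. It depends only on $\cG_r$ and $s_l(t)$. The mean weights satisfy the
hypothesis of Lemma~\ref{lem:smooth} with $\beta=O(\delta)$, which is below
$\bar\beta$ by the assumption on $n$. The last sum in that lemma is also
$O(\delta)$. The conditional mean of $G_j$ is therefore
\[
-x_i(t+1)\,\bar b_j\,\psi\big(-x_i(t+1)\,w\cdot\bar b\big)+O(\delta).
\]

Next average over $s_i(t)$ and $s_i(t+1)$ using Eq.~\eqref{eq:odds}. Since
$\|D\|_1\le2R$,
\begin{equation}\label{eq:mean}
\E[D\cdot G\mid\cG_r]=\E\big[(D\cdot\bar b)f(w\cdot\bar b)\mid\cG_r\big]+O(R\delta),
\qquad f(z)=p_-\psi(z)-p_+\psi(-z).
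\end{equation}
Here $0\le f'\le1/4$. By Eq.~\eqref{eq:balance}, $f$ vanishes at
$z_*=J_i\cdot x=H_i(t+1)-H_i(t)$.

Put $u=w\cdot\bar b-z_*$. The two differences $e_1=u-D\cdot\bar b$ and
$e_2=u-D\cdot x$ are bounded in magnitude by $CR_1\delta+|\zeta_i|$. Abbreviate
$f=f(z_*+u)$. The bounds on $f'$ give $f^2\le uf/4$, and so
$|e_1f|\le e_1^2/8+2f^2\le e_1^2/8+uf/2$. Therefore
\[
(D\cdot\bar b)f\ge uf/2-e_1^2/8,\qquad uf\ge0 .
\]
Let $\mathcal A$ be the event that $|H_i(t)|$ and $|H_i(t+1)|$ are at most
$C_2K$, for a constant $C_2$ chosen below. On $\mathcal A$, Eq.~\eqref{eq:slope}
gives $f'\ge e^{-CK}$ on $[z_*-1,z_*+1]$. By monotonicity,
$uf\ge e^{-CK}\min(u^2,1)$. Combining this with
$\min(u^2,1)\ge\frac12\min((D\cdot x)^2,1)-e_2^2$ yields
\begin{equation}\label{eq:pointwise}
(D\cdot\bar b)f\ge e^{-CK}\,\mathbb I_{\mathcal A}\min\big((D\cdot x)^2,1\big)
-C(R_1^2\delta^2+\zeta_i^2).
\end{equation}

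\subsection{Averaging over the spins}

Given $\cG_r$, the spins $s_j(t)$ are independent. For $j\in S$, their variances
$v_j$ are at least $v_0=\sigma'(10K)$. Let
$\Sigma^2=\sum_{j\in S}v_jD_j^2\le g^2$.

Condition also on the spins outside $S$. Then $Y=D\cdot x$ has variance
$\Sigma^2$, and its fourth central moment is at most
\[
3\Sigma^4+\sum_{j\in S}v_jD_j^4\le(3+1/v_0)\Sigma^4 .
\]
As $v_0\le1/4$, it follows that $\E Y^4\le(16/v_0)(\E Y^2)^2$. The Paley--Zygmund
inequality gives $P(Y^2\ge\Sigma^2/2)\ge v_0/64$. This bound persists when the
extra conditioning is removed.

Given $\cG_r$, the field $H_i(t+1)$ has variance at most $g^2/4$, so it lies
within $g$ of its mean with probability at least $3/4$. At a good step, that mean
consequently has magnitude at most $10K+g$. By Hoeffding's inequality, a
deviation larger than $z$ has probability at most $2e^{-2z^2/g^2}$. We can
therefore choose $C_2$ so that $P(\mathcal A^c\mid\cG_r)\le v_0/128$ at every
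good step. At such steps,
\[
\E[\mathbb I_{\mathcal A}\min(Y^2,1)\mid\cG_r]\ge\frac{v_0}{128}\min(\Sigma^2/2,1)
\ge e^{-CK}\sum_{j\in S}D_j^2 .
\]
Together with Eqs.~\eqref{eq:mean} and~\eqref{eq:pointwise}, this proves
Eq.~\eqref{eq:drift}.

\subsection{Summing over the steps}

We now attach the step index $r$ to $D$, $G$ and $S$. For any sequence of vectors
with $\|G_r\|_\infty\le\Gamma$, mirror descent with the potential and step size
of Sec.~\ref{sec:algorithm} satisfies~\cite{beck}
\[
\sum_{r=1}^nG_r\cdot(w_r-w)\le5R\Gamma\sqrt{n\log N}\qquad\text{for all }w\in W_i .
\]
Take $w=J_i^V$. Since $|D_r\cdot G_r|\le2R\Gamma$, Azuma's inequality gives
$\sum_r\E[D_r\cdot G_r\mid\cG_r]\le CR\sqrt{nL}$, except with probability
$e^{-L}$. As $\sqrt{L/n}\le\delta$, Eq.~\eqref{eq:drift} yields
\begin{equation}\label{eq:sum}
\frac1n\sum_{r\text{ good}}\ \sum_{j\in S_r}D_{rj}^2
\le e^{CK}(R\delta+R_1^2\delta^2+Z_i),\qquad
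Z_i=\frac1n\sum_r\E[\zeta_i^2\mid\cG_r].
\end{equation}
The bound on $\sum_iZ_i$ holds because $|x_j|\le1$, which gives
$\sum_i\zeta_i^2\le\|J\|_{\op}^2(N-|V|)$.

Except with a further probability $e^{-L}$, the sum over $r$ of
$P(|H_i(t_r+1)|>10K\mid\cG_r)$ exceeds the number of these events by at most
$\sqrt{2nL}$. A $K$-regular neuron has a field above $10K$ in magnitude at no
more than $0.06n$ times. If $i$ is $K$-regular, at most $0.12n+2\sqrt{2nL}$ steps
are therefore not good. If $j$ is also $K$-regular, it lies in $V$ and is missing
from at most $0.06n$ of the sets $S_r$. For $n\ge2000L$, at least $3n/4$ steps are
thus good and have $j\in S_r$.

Because $M_{ij}$ is a median, at least $n/2$ steps have
$|D_{rj}|\ge|M_{ij}-J_{ij}|$. At least $n/4$ steps satisfy both requirements. The
left side of Eq.~\eqref{eq:sum} is then at least
$\frac14\sum_{j\ K\text{-regular}}(M_{ij}-J_{ij})^2$. A union bound over $i$
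proves Proposition~\ref{prop:stage}. \qed

\section{Proofs of the recovery guarantees}\label{app:theorems}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\Lambda=e^{C_1K}$. Every stage that is run has $n\ge\Lambda dL_n/(4g^2)$.
For large $C_1$, Proposition~\ref{prop:stage} therefore applies with $L=L_n$, and
$6n-1\ge d\log N$. On $\cR_K$, all neurons are then $K$-regular at every stage.
The failure probabilities sum to at most
$\sum_n6Ne^{-L_n}=3\alpha\sum_nn/T\le\alpha$. Outside the failure events, all
neurons are accepted and $Z_i=0$.

We show by induction that the centres of stage $n$ are within $\epsilon_n$ of the
true rows. Note that $\epsilon_{2n}\ge\epsilon_n/2$ for $n\le T/6$, and that
$\epsilon_1>2g$. The first stage thus has $\epsilon_n>g$, and zero centres
suffice.

If the claim holds at stage $n$, then $J_i-w_i^0$ is $2d$-sparse and has $\ell_1$
norm at most $R$. Hence $J_i\in W_i$, and we may take $R_1=4g\sqrt d$. Passing
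from $M_i$ to the nearest point of a set containing $J_i$ at most doubles the
error. The new centres have squared error at most
\[
4e^{CK}\big(\sqrt{2d}\,\epsilon_n\delta+16g^2d\,\delta^2\big)
\le e^{C'K}(\sqrt\Lambda+1)\,\frac{dL_n}n,
\]
where $C'$ does not depend on $C_1$. For large $C_1$, this is at most
$\epsilon_n^2/4\le\epsilon_{2n}^2$, which completes the induction.

The last stage has $n>T/12$ and $L_n\le\log(24N/\alpha)$. This gives the bound on
$\hat J$, and Lemma~\ref{lem:cal} gives the bound on $\hat\theta$. If no stage is
run, we output $\hat J=0$ and any points of $\Theta$. The stated bound is then
trivial. \qed

\subsection{The local fields}

Fix the network and let $T\to\infty$. Define
\[
e^{\hat h_i}=\frac{\sum_ty_i(t)\prod_{j\ne i}\big[1+(e^{-\hat J_{ij}}-1)\,y_j(t-1)\big]}
{\sum_t[1-y_i(t)]}.
\]
First use the true $J$ and $\theta$, and condition on everything before time
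$t-1$. The numerator term then has mean
\[
\E\big[s_i(t)e^{-J_i\cdot s(t-1)}\big]=e^{h_i}\,\E[1-s_i(t)],
\]
which is $e^{h_i}$ times the mean of the denominator term. All terms are bounded,
and the latter mean is bounded away from zero. The martingale law of large
numbers, applied to even and odd $t$ separately, shows that the ratio tends to
$e^{h_i}$. Both time averages are Lipschitz in $(J,\theta)$, uniformly in $T$.
Substituting the consistent estimates therefore gives $\hat h_i\to h_i$ in
probability.

\subsection{Proof of Theorem~\ref{thm:dense}}

Every spin configuration has $\|H(t)\|_2\le2g\sqrt N$. For any $K$, at most
$4g^2N/K^2$ neurons therefore fail to be $K$-regular. Apply
Proposition~\ref{prop:stage} with $L=\log(6N/\alpha)$ and $R=R_1=g\sqrt N$. Then
$J_i^V\in W_i$ for all $i\in V$, and $N-|V|\le4g^2N/K'^2$.

Write $M-J=E_1+E_2$, where $E_1$ keeps the entries whose row and column are both
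$K$-regular. Summing the proposition over rows gives
\[
\|E_1\|_F^2\le e^{CK}N\big(g\sqrt N\,\delta+g^2N\delta^2+4g^4/K'^2\big).
\]
The remainder $E_2$ is supported on the irregular rows and columns, so its rank
is at most $8g^2N/K^2$. The square of a median is at most twice the mean square
of the iterates, so $\|M_i\|_2^2\le2g^2$. Hence
$\|E_2\|_F\le(1+\sqrt2)g\sqrt N$, and the nuclear norm of $E_2$ is at most
$7g^2N/K$.

Clipping singular values is the Frobenius projection onto the convex set
$\{\|\cdot\|_{\op}\le g\}$, which contains $J$. Thus
\[
\|\hat J-J\|_F^2\le\langle M-J,\hat J-J\rangle
\le\|E_1\|_F\,\|\hat J-J\|_F+14g^3N/K,
\]
and therefore $\|\hat J-J\|_F^2\le\|E_1\|_F^2+28g^3N/K$.

Choose $K\ge1$ with $28g^3/K\le\epsilon/3$. Next choose $K'\ge K$ with
$4g^4e^{CK}/K'^2\le\epsilon/3$. Finally,
$\sqrt N\delta=e^{CK'}\sqrt{NL/n}$ can be made as small as required by taking
$C_\epsilon$ large. \qed

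\section{Proof of the lower bounds}\label{app:lower}

Given the latent trajectory, the spikes carry no further information about $J$.
It suffices to consider estimators that observe the spins.

(a) The sparse Varshamov--Gilbert bound~\cite[Lemma 4.10]{massart} provides
$\exp[c_*d\log(N/d)]$ vectors $\omega\in\{0,1\}^{N-1}$ with $d$ ones each and
pairwise Hamming distance at least $d/2$. Let
\[
\epsilon^2=c_0e^{K/2}d\log(N/d)/T,
\]
with a small absolute constant $c_0\le1/10$. For each $\omega$, set
$J_1=\epsilon\omega/\sqrt d$ and $h_1=-K/2-\frac12\sum_jJ_{1j}$. Set all other
couplings and fields to zero. Then $H_1(t)=-K/2+z_t$, where the $z_t$ are
independent, identically distributed, centred and sub-Gaussian with parameter
$\epsilon/2$.

Since $\sigma'(z)\le e^z$, the Kullback--Leibler divergence to the model with
$J=0$ and $h_1=-K/2$ is at most
\[
\tfrac12Te^{-K/2}\,\E\big[z_t^2e^{|z_t|}\big]\le Cc_0\,d\log(N/d).
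\]
Distinct candidate rows are at squared distance at least $\epsilon^2/2$. For
small $c_0$ and large $N$, Fano's inequality shows that some candidate is
estimated with squared error at least $\epsilon^2/8$ with probability at least
$1/2$.

By the maximal inequality for averages of independent, identically distributed
nonnegative variables, the running average of $z_t^2$ ever exceeds $1/4$ with
probability at most $4\E z_t^2=\epsilon^2\le1/10$. Otherwise $\cR_K$ holds,
because $H_1(t)^2\le K^2/2+2z_t^2$. This proves (a).

(b) Condition on all parameters except $J_{ij}$. The Fisher information of the
trajectory about $J_{ij}$ is $\sum_t\E[\sigma'(H_i(t))s_j(t-1)]\le T/4$, and that
of the prior is $N/g_0^2$. The van Trees inequality~\cite{gill} bounds the mean
squared error below by the reciprocal of their sum. \qed

\section{Bias of the mean-field schemes}\label{app:mf}

We first evaluate Eq.~\eqref{eq:mstep} at the true parameters. Let $\E_t$ denote
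expectation given all spikes before time $t$. The states of neuron 1 are
independent fair bits, and $s_1(t-1)$ first affects neuron 2 at time $t$. Hence
\[
\mu_t:=\sigma(o_1(t-1))=\E_t[s_1(t-1)],\qquad
P_t:=\E_t[s_2(t)]=\mu_t\sigma(\gamma)+(1-\mu_t)\sigma(0).
\]
Call $t$ \textit{quiet} if neuron 1 is silent in $[t-1,t)$. At such times
$\mu_t\in[c_*,1-c_*]$. The intensities are bounded, so quiet times almost surely
have lower density at least $c_*$.

\textit{Forward-only scheme.} Here $m_1(t-1)=\mu_t$. The update $m_2(t)$ is the
posterior mean of $s_2(t)$ under the incorrect prior $\pi_t=\sigma(\gamma\mu_t)$.
Write $r_t=m_2(t)-\pi_t$. This residual would have mean zero under that prior,
and its mean is affine in the true probability. Therefore
\[
\E_t r_t=(P_t-\pi_t)\,\chi_t,\qquad
\chi_t=\E_t[m_2(t)\mid s_2(t)=1]-\E_t[m_2(t)\mid s_2(t)=0].
\]
Under the prior $\pi_t$, the variance of the posterior mean is
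$\pi_t(1-\pi_t)\chi_t$. It is at least the variance of the posterior mean based
on $X_2(t)$ alone, which is at least $c_*$ because $q_1-q_0\ge c_*$. Thus
$c_*\le\chi_t\le1$. Since $P_t$ and $\pi_t$ are both close to $1/2$, we also have
$\E_tr_t^2\ge c_*$.

The sigmoid is strictly concave on $[0,\gamma]$. It follows that
$-C\gamma^2\le P_t-\pi_t\le0$, and that this difference is bounded away from zero
at quiet times. The martingale law of large numbers gives
\[
\limsup_{T\to\infty}\frac1T\sum_tr_2(t)<0\qquad\text{almost surely.}
\]

\textit{Forward--backward scheme.} Keep the notation $r_t$ for the forward-only
residual. With $J_{12}=0$, Eq.~\eqref{eq:estep} couples only $m_1(t-1)$ and
$m_2(t)$. The derivatives of $\sigma$ are bounded, so uniformly in the data,
\[
r_2(t)=r_t+O(\gamma^2),\qquad
m_1(t-1)=\mu_t+\gamma\mu_t(1-\mu_t)\,r_t+O(\gamma^2).
\]
Using $\E_tr_t=O(\gamma^2)$, we obtain
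\[
\E_t[m_1(t-1)\,r_2(t)]=\gamma\mu_t(1-\mu_t)\,\E_tr_t^2+O(\gamma^2).
\]
The leading term is nonnegative, and it is at least $c_*\gamma$ at quiet times.
For small $\gamma$, almost surely,
\[
\liminf_{T\to\infty}\frac1T\sum_tm_1(t-1)\,r_2(t)\ge c_*\gamma-C\gamma^2>0 .
\]

Near the true parameters the couplings are small, so either E-step is a
contraction in the supremum norm. Its unique solution is Lipschitz in $(J,h)$,
uniformly in $T$ and in the data, and so are the two time averages above. For
large $T$, each scheme therefore violates one of Eqs.~\eqref{eq:mstep} throughout
a fixed neighbourhood of the truth. This proves Proposition~\ref{prop:mf}. \qed

\end{document}
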